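\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{definition}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newcommand{\K}{\mathcal K}
\newcommand{\df}{\operatorname{def}}

\begin{document}

\title{Edge covers ensuring that a hypergraph splits into few Berge paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Hall-type theorem for Berge paths. Suppose that, for every set $B$ of edges of a hypergraph $H$, the vertices of $H$ can be covered by at most $|B|+k$ sets, each a singleton or an edge outside $B$. Then $H$ can be partitioned into at most $k$ Berge paths. The same holds with fractional covers of weight at most $(|B|+k)/17$. As a consequence, three conjectures hold for all balanced hypergraphs: the characterization of super-pancyclic hypergraphs proposed by Kostochka, Lavrov, Luo and Zirlin, the double Hall conjecture of Salia, and the path cover conjecture of Lavrov and Vandenbussche. We also prove the last of these when every degree is smaller than every edge size. For general hypergraphs the conjectures remain open. The proof of the main theorem is topological.
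\end{abstract}

\section{Introduction and results}

A {\em hypergraph} $H$ consists of a finite nonempty vertex set $V(H)$ and a finite family $E(H)$ of nonempty subsets of $V(H)$, called edges. Repeated edges are allowed and count as different edges. An {\em $r$-graph} has all edges of size $r$. We write $\delta(H)$ and $\Delta(H)$ for the least and the greatest number of edges through a vertex. For $B\subseteq E(H)$, the hypergraph $H-B$ is obtained by deleting the edges in $B$. For nonempty $S\subseteq V(H)$, the hypergraph $H[S]$ has vertex set $S$ and one edge $e\cap S$ for each edge $e$ meeting $S$. The {\em incidence graph} of $H$ is the bipartite graph with parts $V(H)$ and $E(H)$ in which $v$ is adjacent to $e$ when $v\in e$.

Two kinds of classical conditions force a graph to have long paths. Dirac's Theorem~\cite{Dirac} is the model for conditions on degrees. The Gallai--Milgram Theorem~\cite{GM} is the model for conditions on independent sets: every graph or digraph with independence number $\alpha$ can be partitioned into at most $\alpha$ paths. Both kinds have been studied for Berge paths.

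\begin{definition}
A {\bf Berge path} is a sequence $v_1,e_1,v_2,\ldots,e_{s-1},v_s$, with $s\geq1$, of distinct vertices and distinct edges such that $v_i,v_{i+1}\in e_i$ for all $i<s$. If $s\geq2$, then one more edge containing $v_s$ and $v_1$ turns it into a {\bf Berge cycle}. The $v_i$ are its {\bf defining vertices}. A {\bf path partition} of $H$ is a family of edge-disjoint Berge paths whose sets of defining vertices partition $V(H)$. The least number of paths in such a family is $\pi(H)$.
\end{definition}

A Berge path or cycle is {\em hamiltonian} if all vertices are defining, and $H$ is {\em hamiltonian-connected} if any two vertices are the ends of a hamiltonian Berge path. Kostochka, Luo and McCourt found the exact degree thresholds for hamiltonian Berge cycles~\cite{KLM1} and for hamiltonian-connectedness.

\begin{thm}[\cite{KLM2}]
Let $n>r\geq3$, and let $H$ be an $n$-vertex $r$-graph without repeated edges. If $r\leq n/2$ and $\delta(H)>\binom{\lfloor n/2\rfloor}{r-1}$, or if $r>n/2\geq3$ and $\delta(H)\geq r-1$, then $H$ is hamiltonian-connected.
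\end{thm}

Much less is known about conditions of the second kind. Since no edge may be used twice, such a condition must also count edges, as Hall's Theorem does. For $S\subseteq V(H)$, put
\[
\Lambda(S)=\{e\in E(H):|e\cap S|\geq2\},\qquad
\df(H)=\max_{\emptyset\neq S\subseteq V(H)}\bigl(|S|-|\Lambda(S)|\bigr).
\]
Call $H$ {\em super-pancyclic} if every set of at least three vertices is the set of defining vertices of a Berge cycle. The following condition is clearly necessary for this.
\begin{equation}\label{snp}
\parbox{13cm}{\em For every $S\subseteq V(H)$ with $|S|\geq3$, we have $|\Lambda(S)|\geq|S|$, and $S\cup\Lambda(S)$ induces a $2$-connected subgraph of the incidence graph.}
\end{equation}

\begin{conj}[Kostochka, Lavrov, Luo and Zirlin~\cite{KLLZ}]\label{c1}
Every hypergraph satisfying~\eqref{snp} is super-pancyclic.
\end{conj}

\begin{conj}[Salia~\cite{Salia}]\label{c2}
If $|V(H)|\geq2$ and $|\Lambda(S)|\geq|S|$ whenever $|S|\geq2$, then $H$ has a hamiltonian Berge cycle.
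\end{conj}

\begin{conj}[Lavrov and Vandenbussche~\cite{LV}]\label{c3}
Every hypergraph $H$ satisfies $\pi(H)\leq\df(H)$.
\end{conj}

Each of these implies the next. Conjecture~\ref{c1} is known for at most seven vertices~\cite{KLLZ,CLMSV}. Under the hypothesis of Conjecture~\ref{c2}, Bar\'at, Grzesik, Jung, Nagy and P\'alv\"olgyi~\cite{BGJNP} covered the vertices by disjoint Berge cycles. They also proved that conjecture for $n$-vertex hypergraphs with edge sizes in $\{2,n\}$, and Chen, Lavrov, Ma, Su and Vandenbussche~\cite{CLMSV} extended this to sizes in $\{2,n-2,n-1,n\}$. Conjecture~\ref{c3} is proved in~\cite{LV} when the incidence graph is a forest, has maximum degree at most $3$, or is regular of large girth.

A vertex set is {\em independent} if no edge contains two of its vertices. Let $\alpha(H)$ be the largest size of such a set. Since $S$ is independent in $H-B$ exactly when $\Lambda(S)\subseteq B$,
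\begin{equation}\label{def}
\df(H)=\max_{B\subseteq E(H)}\bigl(\alpha(H-B)-|B|\bigr).
\end{equation}
The dual parameter $\rho(H)$ is the least number of edges and singletons whose union is $V(H)$. The common fractional relaxation $\alpha^*(H)$ is the least total of nonnegative weights on edges and singletons that gives each vertex weight at least $1$. We have $\alpha\leq\alpha^*\leq\rho$.

Our main result proves Conjecture~\ref{c3} for all hypergraphs once $\alpha$ in~\eqref{def} is replaced by its dual, or by a constant times its fractional relaxation. There is no additive error, and the coefficient of $|B|$ is unchanged.

\begin{thm}\label{main}
Every hypergraph $H$ satisfies
\[
\pi(H)\leq\max_{B\subseteq E(H)}\Bigl(\min\bigl\{\rho(H-B),\,17\alpha^*(H-B)\bigr\}-|B|\Bigr).
\]
\end{thm}

A hypergraph is {\em balanced} if its incidence graph has no induced cycle of length $2$ modulo $4$. Balanced hypergraphs are Berge's generalization of bipartite graphs. They include all hypergraphs whose incidence matrix is totally unimodular, and all whose incidence graph is chordal bipartite. Deciding hamiltonicity is NP-complete already for chordal bipartite graphs~\cite{Muller}. Nevertheless, Theorem~\ref{main} and its proof settle all three conjectures for balanced hypergraphs.

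\begin{thm}\label{bal}
Let $H$ be a balanced hypergraph.

(a) $\max_{S}\pi(H[S])=\df(H)$. In particular, $\pi(H)\leq\df(H)$.

(b) $H$ is super-pancyclic if and only if it satisfies~\eqref{snp}.

(c) If $|V(H)|\geq2$ and $|\Lambda(S)|\geq|S|$ whenever $|S|\geq2$, then $H$ has a hamiltonian Berge cycle and is hamiltonian-connected.
\end{thm}

By another method, we prove Conjecture~\ref{c3} for a second class, whose members need not be balanced.

\begin{thm}\label{sparse}
Suppose that every non-isolated vertex $v$ of $H$ satisfies
\[
\sum_{e\ni v}\frac1{|e|}+\max_{e\ni v}\frac1{|e|}\leq1.
\]
Then $\pi(H)=|V(H)|-|E(H)|\leq\df(H)$. In particular, this holds if every edge has more than $\Delta(H)$ vertices.
\end{thm}

It follows that, for $1\leq a<b$, every $(a,b)$-biregular bipartite graph has a spanning family of disjoint paths all of whose ends have degree $a$. Asratian and Casselgren~\cite{AC} proved the case $(a,b)=(3,4)$.

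Theorem~\ref{main} follows from a statement about arbitrary digraphs. Let $\Gamma$ be a digraph and let $X\subseteq V(\Gamma)$. Write $N^-[v]$ for the set consisting of $v$ and its in-neighbors. For $W\subseteq V(\Gamma)$, let $N^+(W)$ be the set of vertices outside $W$ that have an in-neighbor in $W$. Let $\gamma(W)$ be the least size of a subset of $W$ that meets $N^-[v]$ for every $v\in W\cap X$. Let $\gamma^*(W)$ be the least total of nonnegative weights on $W$ that gives each of these sets $N^-[v]$ weight at least $1$.

\begin{thm}\label{dig}
The set $X$ can be covered by at most
\[
\max_{W\subseteq V(\Gamma)}\Bigl(\min\bigl\{\gamma(W),\,17\gamma^*(W)\bigr\}-|N^+(W)|\Bigr)
\]
vertex-disjoint directed paths of $\Gamma$.
\end{thm}

The proofs in~\cite{KLM1,KLM2} choose a longest path or cycle and try to extend it. We instead view a family of disjoint directed paths as a branching whose arcs have distinct tails. We find such a branching with the topological Hall theorem of Aharoni and Haxell~\cite{AH}, in the homological form due to Meshulam~\cite{Mesh}. The complex of branchings was introduced by Kozlov~\cite{Kozlov} and studied further by Engstr\"om~\cite{Eng}, and bounding homology by domination through deletions and links is Meshulam's idea. The proof of Theorem~\ref{sparse} is a weighted version of the argument for bipartite graphs of Christoph, Dragani\'c, Gir\~ao, Hurley, Michel and M\"uyesser~\cite{CDGHMM}, who introduced simultaneous rotations of several ends of a linear forest.

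Section~2 contains examples, and Section~3 contains the topological lemmas. We prove Theorems~\ref{dig} and~\ref{main} in Section~4, Theorem~\ref{bal} in Section~5, and Theorem~\ref{sparse} in Section~6. Section~7 discusses what remains open.

\section{Examples}

A path partition of an $n$-vertex hypergraph into $k$ paths uses exactly $n-k$ edges. Hence
\begin{equation}\label{count}
\pi(H)\geq|V(H)|-|E(H)|.
\end{equation}

\subsection{Examples for Theorems~\ref{main} and~\ref{bal}}

For $1\leq m<n$, let $H_1$ have $n$ vertices and $m$ copies of the edge $V(H_1)$. Then $\rho(H_1-B)=1$ unless $B=E(H_1)$, and in that case $\rho(H_1-B)=n$. Theorem~\ref{main} gives $\pi(H_1)\leq n-m$, which is exact by~\eqref{count}. So the coefficient of $|B|$ cannot be increased, and $\pi$ is not bounded by any function of $\rho$ alone.

Next, take $k$ disjoint rooted trees in which each internal node has two children. Let the vertices of $H_2$ be the $n$ leaves, and for each internal node let the leaves below it form an edge. To cover $V(H_2)$ while avoiding $B$, start with the $k$ roots and repeatedly replace a node whose edge lies in $B$ by its two children. This shows that $\rho(H_2-B)\leq|B|+k$. Since $H_2$ has $n-k$ edges, the bound $\pi(H_2)\leq k$ is exact.

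One such hypergraph has edges $\{a,b\}$, $\{c,d\}$ and $\{a,b,c,d\}$. It is balanced and satisfies $|\Lambda(S)|\geq|S|-1$ for all $S$, but it has neither a hamiltonian Berge cycle nor a hamiltonian Berge path from $a$ to $b$. So the bound in Theorem~\ref{bal}(c) cannot be lowered by $1$.

\subsection{Examples for Theorem~\ref{sparse}}

An $r$-regular $r$-graph has as many edges as vertices, so no path partition uses all its edges. Thus, for $r$-graphs, the condition $\Delta(H)\leq r-1$ cannot be weakened to $\Delta(H)\leq r$.

\section{Lemmas on branchings}

Let $K$ be a finite simplicial complex, with the empty set as a face. Let $C_j(K)$ be the vector space over $\mathbb F_2$ whose basis is the set of faces with $j$ elements. The boundary map $\partial$ sends a face to the sum of its subsets with one element fewer. Let $H_j(K)$ be the homology at $C_j(K)$; this is reduced homology in dimension $j-1$. Put
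\[
\eta(K)=\min\{j:H_j(K)\neq0\},
\]
and let $\eta(K)=\infty$ if there is no such $j$. Always $\eta(K)\geq0$, and $\eta(K)\geq1$ if $K$ has a vertex.

We use two standard facts. The chain complex of a join is a tensor product, so
\begin{equation}\label{join}
\eta(K*L)=\eta(K)+\eta(L).
\end{equation}
For a vertex $a$ of $K$, let $K-a$ consist of the faces avoiding $a$, and let $K/a$ be the link of $a$. The exact sequence $H_j(K-a)\to H_j(K)\to H_{j-1}(K/a)$ gives
\begin{equation}\label{link}
\eta(K)\geq\min\{\eta(K-a),\,\eta(K/a)+1\}.
\end{equation}

The first lemma is the topological Hall theorem~\cite{AH,Mesh} with a deficiency. We include its short proof.

\begin{lemma}\label{hall}
Color the vertices of $K$ with elements of a finite set $I$. For $J\subseteq I$, let $K_J$ be the subcomplex induced by the vertices with colors in $J$. Let $k\geq0$ be an integer. If $\eta(K_J)\geq|J|-k$ for all $J\subseteq I$, then $K$ has a face with at least $|I|-k$ vertices, all of different colors.
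\end{lemma}

\begin{proof}
First let $k=0$. We construct chains $c_J\in C_{|J|}(K_J)$ such that $c_\emptyset$ is the empty face and $\partial c_J=\sum_{j\in J}c_{J-j}$. If this has been done for the proper subsets of $J\neq\emptyset$, then the right side is a cycle in $C_{|J|-1}(K_J)$. It is a boundary because $\eta(K_J)\geq|J|$, so $c_J$ exists.

The coloring is a simplicial map to the simplex on $I$. The induced chain map $f$ sends a face to its set of colors if these are distinct, and to $0$ otherwise. We claim that $f(c_J)=J$. This is clear for $J=\emptyset$. For larger $J$, the chain $f(c_J)$ is $0$ or $J$, and by induction its boundary is $\sum_{j\in J}(J-j)\neq0$. So $f(c_I)=I$, and $c_I$ contains the required face.

For general $k$, take the join of $K$ with $k$ discrete sets, each having one vertex of each color. By~\eqref{join}, the new complex satisfies the hypothesis with $k=0$. The resulting face has at most $k$ new vertices, which we delete.
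\end{proof}

Digraphs may have parallel arcs but have no loops. A {\em branching} in $\Gamma$ is a set of arcs with distinct heads that contains no directed cycle, including cycles of length $2$. The branchings form a simplicial complex $\K(\Gamma)$. Put
\[
\kappa(\Gamma)=|V(\Gamma)|-\eta(\K(\Gamma)).
\]
Note that $\kappa(\Gamma)\leq|V(\Gamma)|$.

Suppose that some arc enters $v$ and no arc leaves $v$. Then $\K(\Gamma)$ is the join of $\K(\Gamma-v)$ with the discrete set of arcs entering $v$. By~\eqref{join},
\begin{equation}\label{sink}
\eta(\K(\Gamma))\geq\eta(\K(\Gamma-v))+1,\qquad\mbox{that is,}\qquad\kappa(\Gamma)\leq\kappa(\Gamma-v).
\end{equation}

For an arc $a$ from $u$ to $v$, form $\Gamma/a$ by deleting all arcs entering $v$ and all arcs from $v$ to $u$, and then identifying $v$ with $u$. Let $F$ be a set of arcs of $\Gamma/a$. In $F\cup\{a\}$, the only arc entering $v$ is $a$. So the directed cycles of $F$ in $\Gamma/a$ correspond to those of $F\cup\{a\}$ in $\Gamma$. Hence $\K(\Gamma)/a=\K(\Gamma/a)$, and~\eqref{link} gives
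\begin{equation}\label{dc}
\kappa(\Gamma)\leq\max\{\kappa(\Gamma-a),\,\kappa(\Gamma/a)\}.
\end{equation}

A function $y:V(\Gamma)\to[0,\infty)$ is {\em dominating} if $y(N^-[v])\geq1$ for every vertex $v$. Its {\em weight} is $y(V(\Gamma))$. The key lemma says that vertices of weight zero can be discarded.

\begin{lemma}\label{reduce}
Suppose that $\Gamma$ has a dominating function $y$ of weight at most $w$ that is nonzero on at most $N$ vertices. Then there is a digraph $\Gamma'$ with at most $N$ vertices and a dominating function of weight at most $w$, such that $\kappa(\Gamma)\leq\kappa(\Gamma')$. In particular, $\kappa(\Gamma)\leq N$.
\end{lemma}

\begin{proof}
We use induction on the number of arcs. Suppose first that some arc $a$ goes from a vertex $u$ with $y(u)=0$ to a vertex $v$. Then $y$ is still dominating in $\Gamma-a$. In $\Gamma/a$, give the merged vertex the value $y(u)+y(v)$. For each $x\neq v$, the identification maps $N^-[x]$ into the corresponding set of $\Gamma/a$. So the new function is dominating, has the same weight, and is nonzero on at most $N$ vertices. Both digraphs have fewer arcs than $\Gamma$, and we finish by~\eqref{dc}.

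Otherwise, no arc leaves a vertex of weight zero. Since $y$ is dominating, each such vertex is entered by an arc from a vertex of positive weight. Delete all vertices of weight zero to obtain $\Gamma'$. The restriction of $y$ is dominating, and $\kappa(\Gamma)\leq\kappa(\Gamma')$ by~\eqref{sink}.
\end{proof}

Alternating Lemma~\ref{reduce} with random sampling gives a bound that depends on the weight alone.

\begin{lemma}\label{frac}
If $\Gamma$ has a dominating function of weight at most $w$, then $\kappa(\Gamma)\leq17w$.
\end{lemma}

\begin{proof}
Put $c_7=16$ and $c_{i+1}=(1+2^{1-i})c_i$ for $i\geq7$. Then $c_i\leq16e^{1/32}<17$ for all $i$. So it suffices to prove, by induction on $i\geq7$, that $\kappa(\Gamma)\leq c_iw$ whenever $|V(\Gamma)|\leq8^iw$. Let $y$ be the given function.

For $i=7$, put $L=8^7$ and select each vertex $v$ independently with probability $1-L^{-y(v)}\leq y(v)\ln L$. Then add each vertex $v$ for which no member of $N^-[v]$ was selected. A given vertex is added with probability at most $1/L$. The resulting set has expected size at most $w(\ln L+1)<16w$, and its indicator function is dominating. Lemma~\ref{reduce} gives $\kappa(\Gamma)\leq16w$.

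Now let $i\geq7$ and $|V(\Gamma)|\leq8^{i+1}w$. Put $M=8^i$ and $\varepsilon=2^{-i}$. Take independent Poisson variables $P_v$ with means $(1+\varepsilon)My(v)$. Call $v$ {\em bad} if $\sum_{u\in N^-[v]}P_u<M$. This sum is Poisson with mean at least $(1+\varepsilon)M$. By the Chernoff bound, $v$ is bad with probability at most
\[
\exp\Bigl(-\frac{\varepsilon^2M}{2(1+\varepsilon)}\Bigr)\leq\exp(-2^{i-2})\leq2^{-4i-3}=\frac{\varepsilon}{8^{i+1}},
\]
where the second inequality uses $i\geq7$.

Let $y'(v)=P_v/M+1$ if $v$ is bad, and $y'(v)=P_v/M$ otherwise. Then $y'$ is dominating, and its expected weight is at most $w'=(1+2\varepsilon)w$. Fix an outcome of weight at most $w'$. All values of $y'$ are multiples of $1/M$, so at most $8^iw'$ of them are nonzero. Lemma~\ref{reduce} and the induction hypothesis give $\kappa(\Gamma)\leq c_iw'=c_{i+1}w$.
\end{proof}

\section{Proof of Theorems~\ref{dig} and~\ref{main}}

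\subsection{Covering a set of vertices in a digraph}

\begin{proof}[Proof of Theorem~\ref{dig}]
Write $V=V(\Gamma)$. Let $k$ be the integer part of the maximum in the theorem. Taking $W=\emptyset$ shows that $k\geq0$.

Form $\Gamma^+$ by adding a new vertex $s$ and an arc from $s$ to each $v\in V-X$. This arc will record that $v$ is left unused, and we give it the color $v$. Each arc of $\Gamma$ is colored by its tail. We will apply Lemma~\ref{hall} to $K=\K(\Gamma^+)$, with $V$ as the set of colors.

Fix $W\subseteq V$, and let $\Gamma_W$ be the subdigraph of $\Gamma^+$ induced by $W\cup\{s\}$.

\begin{claim}\label{inner}
$\eta(\K(\Gamma_W))\geq|W|-\min\{\gamma(W),17\gamma^*(W)\}$.
\end{claim}

\begin{proof}
Let $Z$ be a set attaining $\gamma(W)$. Since $s$ is an in-neighbor of every vertex of $W-X$, the indicator function of $Z\cup\{s\}$ is dominating in $\Gamma_W$. By Lemma~\ref{reduce}, $\kappa(\Gamma_W)\leq\gamma(W)+1$. As $\Gamma_W$ has $|W|+1$ vertices, this is the first bound.

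For the second, glue $t$ copies of $\Gamma_W$ at $s$. No arc enters $s$, so the complex of branchings of the resulting digraph is the join of $t$ copies of $\K(\Gamma_W)$. This digraph has $t|W|+1$ vertices and a dominating function of weight $t\gamma^*(W)+1$. By~\eqref{join} and Lemma~\ref{frac},
\[
t\,\eta(\K(\Gamma_W))\geq t|W|+1-17\bigl(t\gamma^*(W)+1\bigr).
\]
Divide by $t$ and let $t\to\infty$.
\end{proof}

The arcs with colors in $W$ are the arcs of $\Gamma_W$ together with the arcs from $W$ to $N^+(W)$. Each vertex of $N^+(W)$ is entered by one of these arcs and is left by none of them. Applying~\eqref{sink} to each such vertex, and then Claim~\ref{inner}, we get
\[
\eta(K_W)\geq|W|-\min\{\gamma(W),17\gamma^*(W)\}+|N^+(W)|.
\]
Since $\eta(K_W)$ is an integer or $\infty$, it follows that $\eta(K_W)\geq|W|-k$. By Lemma~\ref{hall}, $\Gamma^+$ has a branching $F$ with at least $|V|-k$ arcs, all of different colors.

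Let $Y\subseteq V-X$ be the set of heads of the arcs of $F$ that leave $s$. If $v\in Y$, then no other arc of $F$ enters $v$. No arc of $F$ leaves $v$ either, because the color $v$ is already used. So the remaining arcs of $F$ lie inside $V-Y$, and there are at least $|V-Y|-k$ of them. They have distinct heads and distinct tails, and contain no directed cycle. Hence they partition $V-Y\supseteq X$ into at most $k$ directed paths.
\end{proof}

\subsection{Finish of the proof of Theorem~\ref{main}}

Let $\Gamma(H)$ be the incidence graph of $H$ with each edge replaced by two opposite arcs, and let $X=V(H)$. Given disjoint directed paths covering $X$, remove from each path any end that belongs to $E(H)$, and discard empty paths. What remains is a path partition of $H$.

Now let $W=U\cup D$, where $U\subseteq V(H)$ and $D\subseteq E(H)$. Let $B$ be the set of edges outside $D$ that meet $U$. Then $B\subseteq N^+(W)$. Take a cover of $V(H)$, integral or fractional, by singletons and edges of $H-B$, and keep only the sets that meet $U$. Each kept set is an edge in $D$ or a singleton from $U$, and so is a vertex of $W$. Therefore
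\[
\gamma(W)\leq\rho(H-B),\qquad\gamma^*(W)\leq\alpha^*(H-B),\qquad|N^+(W)|\geq|B|.
\]
Theorem~\ref{main} now follows from Theorem~\ref{dig}.\qed

\section{Proof of Theorem~\ref{bal}}

If $H$ is balanced, then so are all $H-B$ and all $H[S]$. We use the following form of K\"onig's Theorem. It is the result of~\cite{BL} applied to the dual hypergraph; an isolated vertex contributes $1$ to both sides.

\begin{thm}[Berge and Las Vergnas~\cite{BL}]\label{konig}
Every balanced hypergraph $H$ satisfies $\rho(H)=\alpha(H)$.
\end{thm}

\subsection{Parts (a) and (c)}

For (a), Theorems~\ref{main} and~\ref{konig} together with~\eqref{def} give $\pi(H[S])\leq\df(H[S])\leq\df(H)$. Conversely, a path partition of $H[S]$ uses only edges from $\Lambda(S)$, so $\pi(H[S])\geq|S|-|\Lambda(S)|$.

For (c), every two vertices lie in at least two common edges. Applying Theorem~\ref{konig} twice, we find two different edges $f_1,f_2$ equal to $V(H)$. Since $\df(H-\{f_1\})\leq1$, Part (a) gives a hamiltonian Berge path avoiding $f_1$, and $f_1$ closes it into a cycle.

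Now fix distinct vertices $x$ and $y$. Put $H'=H-\{f_1,f_2\}$, so that $\df(H')\leq2$. Delete from $\Gamma(H')$ all arcs leaving $x$ or $y$, and let $X=V(H)$. Consider $W=U\cup D$ with $U\subseteq V(H')$ and $D\subseteq E(H')$. The set $B$ of edges of $H'$ outside $D$ that meet $U-\{x,y\}$ is contained in $N^+(W)$.

By Theorem~\ref{konig}, there is a set $S\subseteq U$ of size $\gamma(W)$ such that no edge of $D$ contains two vertices of $S$. An edge of $H'$ with two vertices in $S-y$ is not in $D$ and meets $U-\{x,y\}$, so it lies in $B$. Thus $|S-y|-|B|\leq2$, and $\gamma(W)-|N^+(W)|\leq3$.

By Theorem~\ref{dig}, $X$ is covered by at most three disjoint directed paths. No arc leaves $x$ or $y$, so they are the last vertices of two different paths. We obtain a path partition of $H'$ into two or three paths, in which $x$ and $y$ are ends of different paths. Joining these paths by $f_1$, and by $f_2$ if there are three, gives a hamiltonian Berge path from $x$ to $y$.\qed

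\subsection{Part (b)}

Condition~\eqref{snp} passes to each $H[S]$. So it suffices to find a hamiltonian Berge cycle in a balanced hypergraph $H$ that satisfies~\eqref{snp} and has at least three vertices. Write $V=V(H)$.

Suppose that two vertices $a,b$ lie in no common edge, and take a third vertex $c$. Then $c$ separates $a$ from $b$ in the graph that~\eqref{snp} associates with $\{a,b,c\}$, a contradiction. Hence $\alpha(H)=1$, and by Theorem~\ref{konig} some edge $e_0$ equals $V$.

Put $H'=H-\{e_0\}$. Call a pair of vertices {\em missing} if it lies in no edge of $H'$. The missing pairs are disjoint: if $ab$ and $ac$ were both missing, then $a$ would have degree $1$ in the graph associated with $\{a,b,c\}$. Let $a_1b_1,\ldots,a_tb_t$ be the missing pairs. A {\em transversal} is a set of $t$ vertices, one from each missing pair.

\begin{claim}
For every transversal $T$, some edge $e_T$ of $H'$ equals $V-T$. Moreover, $t\leq2$.
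\end{claim}

\begin{proof}
The set $V-T$ has at least two vertices and contains no missing pair. By Theorem~\ref{konig} applied to $H'[V-T]$, it lies in an edge of $H'$. This edge contains no missing pair, so it equals $V-T$.

If $t\geq3$, then for $i=1,2,3$ choose a transversal $T_i$ with $T_i\cap\{a_1,a_2,a_3\}=\{a_i\}$. The vertices $a_1,a_2,a_3$ and the edges $e_{T_1},e_{T_2},e_{T_3}$ induce a $6$-cycle in the incidence graph, a contradiction.
\end{proof}

Call $e_0$ and the $2^t$ edges $e_T$ {\em big}. Obtain $H''$ from $H'$ by enlarging one edge $e_T$ to $V$. Then $\rho(H'')=1$. If $B\neq\emptyset$, then by~\eqref{snp} every independent set of $H'-B$ with at least three vertices has at most $|B|+1$ vertices. Since also $2\leq|B|+1$,
\[
\rho(H''-B)\leq\rho(H'-B)=\alpha(H'-B)\leq|B|+1.
\]
By Theorem~\ref{main}, $H''$ has a hamiltonian Berge path.

Read this path as a cyclic order of $V$. All but at most $2^t+1$ of its consecutive pairs are represented by distinct edges of $H$ that are not big. Call the remaining consecutive pairs {\em gaps}. If $t=2$ and both missing pairs are gaps, then reverse one of the two segments between them. This replaces them by two gaps that are not missing, and keeps all other consecutive pairs. So we may assume that
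\begin{equation}\label{one}
\mbox{\em at most one gap is a missing pair.}
\end{equation}
It remains to assign distinct big edges to the gaps, which we do by Hall's Theorem.

Let $\mathcal G$ be a nonempty set of gaps, and let $\mathcal T$ be the set of transversals that meet every gap in $\mathcal G$. A gap lies in $e_T$ exactly when it avoids $T$, and every gap lies in $e_0$. So we need to show that
\[
|\mathcal G|\leq2^t+1-|\mathcal T|.
\]
This is clear if $\mathcal T=\emptyset$, which is always so when $t=0$. Note that each vertex lies in at most two gaps. For $t=1$, this gives $|\mathcal G|\leq2$ if $|\mathcal T|=1$, while $|\mathcal T|=2$ forces $\mathcal G=\{a_1b_1\}$. Now let $t=2$. Up to symmetry there are five cases.

\medskip
{\bf Case 1}: $|\mathcal T|=1$. Each gap in $\mathcal G$ contains one of two given vertices, so $|\mathcal G|\leq4$.

{\bf Case 2}: $\mathcal T=\{a_1a_2,a_1b_2\}$. Each gap in $\mathcal G$ contains $a_1$ or equals $a_2b_2$, so $|\mathcal G|\leq3$.

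{\bf Case 3}: $\mathcal T=\{a_1a_2,b_1b_2\}$. Then $\mathcal G\subseteq\{a_1b_1,a_2b_2,a_1b_2,a_2b_1\}$, so $|\mathcal G|\leq3$ by~\eqref{one}.

{\bf Case 4}: $\mathcal T=\{a_1a_2,a_1b_2,b_1b_2\}$. Then $\mathcal G\subseteq\{a_1b_1,a_2b_2,a_1b_2\}$, so $|\mathcal G|\leq2$ by~\eqref{one}.

{\bf Case 5}: $|\mathcal T|=4$. Each gap in $\mathcal G$ is a missing pair, so $|\mathcal G|\leq1$ by~\eqref{one}.

\medskip
Thus Hall's condition holds, and $H$ has a hamiltonian Berge cycle.\qed

\section{Proof of Theorem~\ref{sparse}}

Write $V=V(H)$ and $E=E(H)$, and put $p(v)=2-\sum_{e\ni v}2/|e|$. By the hypothesis,
\begin{equation}\label{p}
p(v)\geq2/|e|\quad\mbox{whenever }v\in e,\qquad\mbox{and}\qquad p(V)=2|V|-2|E|.
\end{equation}

Consider the spanning linear forests of the incidence graph that have the largest possible number of edges, say $q$. If $q=2|E|$, then every $e\in E$ has degree $2$ in such a forest. The forest is then a path partition of $H$ with $|V|-|E|$ paths. This is optimal by~\eqref{count}, and taking $S=V$ shows that $|V|-|E|\leq\df(H)$. So suppose that $q<2|E|$.

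A {\em state} is such a forest $F$ together with $2-d_F(v)$ labeled tokens on each $v\in V$. There are $2|V|-q>p(V)$ tokens. Suppose that a token lies on $x\in e$, that $xe\notin F$ and $x'e\in F$, and that $F+xe-x'e$ is a linear forest. Passing to this forest and shifting the token from $x$ to $x'$ is a {\em move} of that token. The result is again a state.

For a nonempty set $A$ of tokens, let $R(F,A)$ be the set of vertices that hold a token of $A$ in some state reachable from $F$ by moves of tokens of $A$. Choose a pair $(F,A)$ that minimizes
\[
\mu=p(R(F,A))/|A|,
\]
and write $R=R(F,A)$. Comparison with the set of all tokens shows that $\mu<1$.

Below we consider only states reachable from $F$ by moves of tokens of $A$. For $e\in E$, let $a(e)$ be the number of neighbors of $e$ in the forest that lie in $R$. A move exchanges one vertex of $R$ for another, so $a(e)$ is the same in all these states.

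\begin{claim}\label{exit}
If $e$ meets $R$, then $a(e)\geq1$. If $a(e)=1$, then $p(e\cap R)\leq\mu$.
\end{claim}

\begin{proof}
Take any state $F'$ in which a token of $A$ lies on a vertex $x\in e$. Such a state exists when $e$ meets $R$.

Suppose that $x$ and $e$ lie on different paths of $F'$. Since $q$ is maximum, $e$ has degree $2$. The token can move to either neighbor of $e$, so $a(e)=2$. Otherwise, $x$ is an end of the path through $e$. Let $x'$ be the neighbor of $e$ on the side of $x$. Either $x'=x$ or the token can move to $x'$, so $x'\in R$. This proves the first assertion.

Now let $a(e)=1$. We have just shown that $x$ is the end of the path through $e$ on the side of the only neighbor of $e$ in $R$. This end holds just one token. Hence, in every state, at most one token of $A$ lies in $e$.

Choose a state $F'$ with a token $\tau\in A$ in $e$. If $A=\{\tau\}$, then $p(e\cap R)\leq p(R)=\mu$. Otherwise, $R(F',A-\tau)\subseteq R-e$, and the choice of $(F,A)$ gives $p(R-e)\geq\mu(|A|-1)$. Again $p(e\cap R)\leq\mu$.
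\end{proof}

Let $t_i$ be the number of $e\in E$ with $a(e)=i$. All tokens of $A$ lie in $R$, so
\[
2t_2+t_1=\sum_{v\in R}d_F(v)\leq2|R|-|A|.
\]
The quantity $2|e\cap R|/|e|$ is at most $2$, and by~\eqref{p} it is also at most $p(e\cap R)$. So Claim~\ref{exit} gives
\[
2|R|-\mu|A|=\sum_{v\in R}\bigl(2-p(v)\bigr)=\sum_{e\in E}\frac{2|e\cap R|}{|e|}\leq2t_2+\mu t_1\leq2|R|-|A|-(1-\mu)t_1.
\]
Thus $(1-\mu)(|A|+t_1)\leq0$, which contradicts $\mu<1$.\qed

\section{Concluding remarks}

1. Conjectures~\ref{c1}--\ref{c3} remain open in general. The difference between Theorem~\ref{main} and Conjecture~\ref{c3} can be large: a projective plane of order $q$ has $\alpha=1$ but $\alpha^*>q$.

\medskip
2. It is natural to try replacing domination in Lemma~\ref{reduce} by packing, that is, bounding $\kappa$ by the largest number of disjoint sets $N^-[v]$. This fails. Let $\Gamma$ be the $5$-cycle with all arcs in both directions. Any two of its sets $N^-[v]$ meet. However, $\K(\Gamma)$ is the independence complex of the $10$-cycle with its two $5$-element faces removed. That independence complex is homotopy equivalent to a $2$-sphere~\cite{Kozlov}, so $\kappa(\Gamma)=2$. The same example shows that the constant in Lemma~\ref{frac} cannot be less than $6/5$. We do not know whether $\kappa$ is at most a constant times the packing number. If it is, then our proof gives Conjecture~\ref{c3} with $\alpha$ in~\eqref{def} multiplied by a constant.

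\medskip
3. Conjecture~\ref{c3} predicts that $17$ can be replaced by $1$ in Theorem~\ref{main}. A first test is an $r$-graph with $\delta=\delta(H)\geq r$. Give weight $1/\delta$ to each edge outside $B$, and move the weight $1/\delta$ of each edge of $B$ to each of its singletons. This shows that $\alpha^*(H-B)\leq(|E(H)|+r|B|)/\delta$. So the prediction is $\pi(H)\leq|E(H)|/\delta$. Theorem~\ref{main} gives $\pi(H)\leq17|E(H)|/\delta$ when $\delta\geq17r$.

\medskip
4. The proof of Theorem~\ref{main} does not give an efficient algorithm. Can a path partition of a balanced hypergraph into at most $\df(H)$ paths be found in polynomial time?

\end{document}
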